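\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subset}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cC}{cellular-compact}

\title{On the cardinality of cellular-compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space is {\em cellular-compact} if, given any disjoint family of its non-empty open sets, some compact subspace meets them all. Juh\'asz, Soukup and Szentmikl\'ossy proved that first countable $T_2$ spaces with this property are $T_3$, and hence have at most continuum many points.

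We determine in ZFC what becomes of this bound at higher cardinals, settling both parts of a question of Bella and Spadaro. We prove that
\begin{enumerate}[(1)]
\item every cellular-compact $T_2$ space satisfies $|X|\le \pi\chi(X)^{\psi_c(X)}\le 2^{\chi(X)}$;
\item the first bound is attained for any prescribed values $\omega<\psi_c(X)\le\pi\chi(X)$;
\item there are arbitrarily large zero-dimensional, Fr\'echet, cellular-compact spaces of pseudocharacter $\omega_1$, so the inequality $|X|\le 2^{\psi_c(X)\cdot t(X)}$ fails;
\item $|X|\le 2^{\chi(X)}$ holds even for all strongly cellular-Lindel\"of $T_2$ spaces.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

A family of pairwise disjoint non-empty open sets is called {\em cellular}. Following Tkachuk and Wilson \cite{TW}, we call a space $X$ {\em \cC} if for each cellular family $\mc U$ in $X$ some compact subset of $X$ meets every member of $\mc U$. If this is required only when $|\mc U|=\kappa$ then $X$ is {\em $\kappa$-\cC} \cite{JSS}. Replacing ``compact'' by ``closed Lindel\"of'' in the first definition gives the {\em strongly cellular-Lindel\"of} spaces of Bella \cite{B}.

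First countable \cC\ spaces were shown to have cardinality at most $\mathfrak c=2^\omega$ in \cite[Theorem 4.13]{TW} for $T_3$ spaces and in \cite{B} for Urysohn spaces. Juh\'asz, Soukup and Szentmikl\'ossy \cite[Section 2]{JSS} then proved that a \cC\ $T_2$ space of countable closed pseudocharacter is countably compact, $T_3$ and first countable, so that the same bound applies to it. Recently Fernandes and Messias \cite{FM} obtained this bound for first countable strongly cellular-Lindel\"of $T_2$ spaces.

The inequality $|X|\le 2^{\chi(X)}$ is known under a different hypothesis, namely that every choice set of a cellular family has Lindel\"of closure; see \cite{BS} for Urysohn spaces and \cite{FM} for $T_2$ spaces. The passage from cellular-compactness to this hypothesis, however, uses a decreasing sequence of neighborhoods at each point. Bella and Spadaro \cite{BS} pointed out that the results of \cite{TW} and \cite{JSS} do not carry over to higher cardinals, and they posed a question in two parts. We begin with the second.

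\smallskip
\noindent {\sc Question 1.2(2)} {\em Does $|X|\le 2^{\chi(X)}$ hold for every \cC\ $T_2$ (or at least $T_3$) space $X$?}
\smallskip

Theorem \ref{tm:main} gives an affirmative answer for all $T_2$ spaces, with the better bound
\[
|X|\le \pi\chi(X)^{\psi_c(X)}.
\]
In other words, for \cC\ spaces the cellularity may be deleted from Sun's inequality $|X|\le \pi\chi(X)^{c(X)\cdot\psi_c(X)}$. The reason is a decomposition (Theorem \ref{tm:dec}): if $\psi_c(X)\le\kappa$ then $X$ is the union of a closed $T_3$ subspace of character $\le\kappa$ and cardinality $\le2^\kappa$, and of at most $2^\kappa$ open sets of cellularity $\le\kappa$. The same method yields $|X|\le 2^{\chi(X)}$ for strongly cellular-Lindel\"of $T_2$ spaces (Theorem \ref{tm:scl}).

\smallskip
\noindent {\sc Question 1.2(1)} {\em Does $|X|\le 2^{\psi_c(X)\cdot t(X)}$ hold for every \cC\ $T_2$ space $X$?}
\smallskip

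The answer is ``yes'' if $\psi_c(X)=\omega$, by \cite{JSS}, or if the isolated points are dense, by \cite{BS}. Theorem \ref{tm:ex} shows that in general it is ``no'': already for $t(X)=\omega$ and $\psi_c(X)=\omega_1$ there is no bound at all. The same construction shows that our inequality is optimal. The largest cardinality of a \cC\ $T_2$ space with $\psi_c(X)\le\kappa$ and $\pi\chi(X)\le\lambda$ is $\mathfrak c$ if $\kappa=\omega$, and is exactly $\lambda^\kappa$ if $\kappa>\omega$ (Corollary \ref{co:exact}). We also give arbitrarily large $T_2$ examples of countable pseudocharacter, and arbitrarily large $\omega$-bounded examples with $t(X)\cdot\psi_c(X)\le\omega_1$.

We write $\tau(X)$ for the topology of $X$. Cardinal functions are denoted as in \cite{Ju} and take infinite values. For a $T_2$ space, $\psi_c(X)\le\kappa$ means that each point is the intersection of at most $\kappa$ of its closed neighborhoods. Further, $H\psi(X)\le\kappa$ means that one can assign at most $\kappa$ open neighborhoods to each point so that any two distinct points have disjoint assigned neighborhoods \cite{H}. Thus $\psi_c(X)\le H\psi(X)\le\chi(X)$, and $\psi_c(X)=\psi(X)$ if $X$ is $T_3$. A space is {\em $\kappa$-bounded} if all its subsets of size $\le\kappa$ have compact closure.

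\section{When \cC\ implies $\kappa$-bounded and $T_3$}\label{s:2}

In this section and the next, $\kappa$ is an infinite cardinal. Whenever $X$ is a $T_2$ space with $\psi_c(X)\le\kappa$, we fix for each $x\in X$ a non-empty family $\mc V_x$ of open neighborhoods of $x$, closed under finite intersections, such that
\[
|\mc V_x|\le\kappa\quad\text{and}\quad\bigcap\{\cl V:V\in\mc V_x\}=\{x\}.
\]
To apply cellular-compactness we would like to shrink the members of $\mc V_x$ to pairwise disjoint non-empty open sets. We first single out points at which there is enough room to do so.

\begin{definition}
An open set $U$ in a space $X$ is {\em thick} if it includes a cellular family of size $\kappa^+$, and {\em thin} otherwise. For $G\in\tau(X)$ we put
\[
G^*=\{x\in X: V\cap G\text{ is thick for every open neighborhood $V$ of $x$}\}.
\]
In particular, $X\setm X^*$ is the union of all thin open sets.
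\end{definition}

Clearly $G^*$ is closed and $G^*\subs X^*$. Open subsets of thin sets are thin, and so is any open set with a dense thin open subset. Moreover, a union of at most $\kappa$ thin sets is thin, because out of any $\kappa^+$ non-empty subsets of the union, $\kappa^+$ many meet the same one of the thin sets.

\begin{lemma}\label{lm:star}
If $U,G\in\tau(X)$ and $x\in (U\cap X^*)\setm G^*$ then $x\in (U\setm\cl G)^*$.
\end{lemma}

\begin{proof}
Fix an open $N\ni x$ such that $N\cap G$ is thin, and let $V$ be any open neighborhood of $x$. The set $W=V\cap N\cap U$ is thick, hence so is its dense open subset $(W\cap G)\cup(W\setm\cl G)$. As $W\cap G$ is thin, $W\setm\cl G$ is thick, and it is included in $V\cap(U\setm\cl G)$.
\end{proof}

The next lemma is a form of the disjoint refinement theorem of Balcar and Vojt\'a\v s \cite{BV}. We include its short proof.

\begin{lemma}\label{lm:BV}
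If the open sets $U_\alpha$, $\alpha<\kappa$, are thick (and not necessarily distinct) then there are pairwise disjoint non-empty open sets $W_\alpha\subs U_\alpha$, $\alpha<\kappa$.
\end{lemma}

\begin{proof}
For each $\alpha<\kappa$ take a cellular family $\mc C_\alpha$ of size $\kappa^+$ in $U_\alpha$. By deleting at most $\kappa$ members from $\mc C_\alpha$, we may arrange that every $U_\beta$ meets either none or $\kappa^+$ many of its members. Define $I\subs\kappa$ by recursion, putting $\alpha$ into $I$ iff $U_\alpha$ meets no member of $\bigcup\{\mc C_\beta:\beta\in I\cap\alpha\}$. Then $\mc C=\bigcup\{\mc C_\alpha:\alpha\in I\}$ is cellular, and every $U_\alpha$ meets $\kappa^+$ members of $\mc C$, whether $\alpha\in I$ or not. So we may choose distinct $C_\alpha\in\mc C$ with $W_\alpha=C_\alpha\cap U_\alpha\ne\emptyset$.
\end{proof}

\begin{lemma}\label{lm:basic}
Let $X$ be a $\kappa$-\cC\ $T_2$ space with $\psi_c(X)\le\kappa$, and let $x\in X$.
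\begin{enumerate}[(i)]
\item Given at most $\kappa$ thick open sets, some compact set meets all of them.
\item If a compact set $K$ meets $\cl V$ for each $V\in\mc V_x$ then $x\in K$.
\item If $G\in\tau(X)$ and $x\notin\cl G$ then $V\cap G$ is thin for some $V\in\mc V_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is immediate from Lemma \ref{lm:BV}.

(ii) The sets $K\cap\cl V$, $V\in\mc V_x$, have the finite intersection property, so their intersection $K\cap\{x\}$ is non-empty.

(iii) Otherwise, by (i), some compact $K$ meets $V\cap G$ for all $V\in\mc V_x$. Applying (ii) to $K\cap\cl G$ we get $x\in\cl G$.
\end{proof}

We can now give the counterpart of the theorem of \cite{JSS} for an arbitrary $\kappa$. We shall see after Theorem \ref{tm:psi} that for $\kappa=\omega_1$ none of its three conclusions need hold for the whole space.

\begin{theorem}\label{tm:t2t3}
Let $X$ be a $\kappa$-\cC\ $T_2$ space with $\psi_c(X)\le\kappa$. Then the closed subspace $X^*$ is $\kappa$-bounded, $T_3$, and of character at most $\kappa$. In particular, $X$ itself has these properties if all its non-empty open subsets have cellularity greater than $\kappa$.
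\end{theorem}

\begin{proof}
If $A\in[X^*]^{\le\kappa}$ then $\bigcup_{a\in A}\mc V_a$ consists of at most $\kappa$ thick sets. By Lemma \ref{lm:basic}(i) some compact $K$ meets all of them, and then $A\subs K$ by (ii). So $\cl A$ is a compact subset of $X^*$.

Next let $p\in X^*$ and $p\in U\in\tau(X)$. The two remaining assertions follow if we find $V\in\mc V_p$ with $\cl V\cap X^*\subs U$. If there is none, pick $x_V\in(\cl V\cap X^*)\setm U$ for each $V\in\mc V_p$. The closure of $\{x_V:V\in\mc V_p\}$ is compact by the previous paragraph, it meets every $\cl V$, and it does not contain $p$. This contradicts Lemma \ref{lm:basic}(ii).
\end{proof}

We shall also need compact closures for certain sets of size $\kappa^+$. In \cite{JSS} a set $Y$ is called fluffy if there are pairwise disjoint open sets $U_y$ with $y\in\cl{U_y}$ for $y\in Y$. The variant suited to our purpose is the following.

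\begin{definition}
A set $Y\subs X$ is {\em $\kappa$-fluffy} if there are pairwise disjoint open sets $U_y$, $y\in Y$, such that $y\in U_y^*$ for each $y\in Y$.
\end{definition}

\begin{lemma}\label{lm:fluffy}
Let $Y$ be a $\kappa$-fluffy subset of a $T_2$ space $X$.
\begin{enumerate}[(i)]
\item If $X$ is \cC\ and $\psi_c(X)\le\kappa$ then $\cl Y$ is compact.
\item If $X$ is strongly cellular-Lindel\"of and $\chi(X)\le\kappa$ then $\cl Y$ is Lindel\"of.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (ii) we take each $\mc V_y$ to be a neighborhood base at $y$. Let the sets $U_y$ witness that $Y$ is $\kappa$-fluffy. Lemma \ref{lm:BV}, applied to the thick sets $V\cap U_y$ with $V\in\mc V_y$, yields a cellular family $\mc W_y$ in $U_y$ such that each $V\in\mc V_y$ includes a member of $\mc W_y$. The family $\bigcup_{y\in Y}\mc W_y$ is cellular, so all its members are met by a set $K$ that is compact in case (i) and closed Lindel\"of in case (ii). Then $K$ meets every member of $\mc V_y$ for each $y\in Y$. It follows that $Y\subs K$: in case (i) by Lemma \ref{lm:basic}(ii), and in case (ii) because $K$ is closed. Thus $\cl Y$ is a closed subset of $K$.
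\end{proof}

\section{When \cC\ spaces are small}

The following is our main result.

\begin{theorem}\label{tm:main}
If $X$ is a \cC\ $T_2$ space then
\[
|X|\le\pi\chi(X)^{\psi_c(X)}\quad\text{and}\quad |X|\le 2^{H\psi(X)}.
\]
In particular, $|X|\le 2^{\chi(X)}$.
\end{theorem}

We shall use three classical inequalities, valid for every $T_2$ space $Z$. They are Arhangel'ski\u\i's inequality $|Z|\le 2^{L(Z)\cdot\chi(Z)}$, see \cite{Ju}, and the inequalities
\begin{equation}\label{eq:SH}
|Z|\le\pi\chi(Z)^{c(Z)\cdot\psi_c(Z)}\quad\text{and}\quad |Z|\le 2^{c(Z)\cdot H\psi(Z)}
\end{equation}
of Sun \cite{S} and Hodel \cite{H}, respectively.

The sets $X^*$ and $X\setm X^*$ are treated in two separate lemmas. The proof of the first is modeled on the free sequence argument of \cite{TW}, \cite{B} and \cite{BS}, in the piecewise form given to it in \cite[Lemma 3.1]{FM}. Theorem \ref{tm:t2t3} bounds the character of a point only within $X^*$, not within $X$. For this reason we work with thin intersections in place of empty ones, and with $G^*$ in place of $\cl G$.

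\begin{lemma}\label{lm:thick}
Let $X$ be a $T_2$ space with $\psi_c(X)\le\kappa$, and assume that
\begin{enumerate}[(a)]
\item $t(X^*)\le\kappa$;
\item if $G\in\tau(X)$ and $x\notin\cl G$ then $V\cap G$ is thin for some $V\in\mc V_x$;
\item every $\kappa$-fluffy subset of $X$ has Lindel\"of closure.
\end{enumerate}
Then $|X^*|\le 2^\kappa$.
\end{lemma}

\begin{proof}
For a large enough regular $\theta$, take an elementary submodel $M$ of $H(\theta)$ such that $|M|=2^\kappa$, $[M]^{\le\kappa}\subs M$, $\kappa+1\subs M$, and $X$, $\tau(X)$ and the map $x\mapsto\mc V_x$ belong to $M$. Put $F=X^*\cap M$. Note that $\mc V_x\subs M$ for $x\in F$, and that $G^*\in M$ for $G\in\tau(X)\cap M$.

The set $F$ is closed. Indeed, if $y\in\cl F$ then $y\in X^*$, so by (a) there is $A\in[F]^{\le\kappa}$ with $y\in\cl A$. Then
\[
\{y\}=\bigcap\{\cl{A\cap V}:V\in\mc V_y\}.
\]
Each $A\cap V$ belongs to $M$, hence so does the family of these sets, and thus $y\in M$.

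It suffices to show that $F=X^*$, so suppose that $p\in X^*\setm M$. For each $x\in F$ choose $U(x)\in\mc V_x$ with $p\notin\cl{U(x)}$. Then use (b) to choose $P(x)\in\mc V_p$ such that $P(x)\cap U(x)$ is thin. We have $U(x)\in M$ for each $x\in F$.

By recursion on $\alpha<\kappa^+$ we shall choose points $x_\alpha\in F$ and open sets $W_\alpha\in M$ with $p\notin W_\alpha$. For $\alpha\le\kappa^+$ and $P\in\mc V_p$ we write
\[
A_{\alpha,P}=\{x_\beta:\beta<\alpha,\ P(x_\beta)=P\},\qquad
G_{\alpha,P}=\bigcup\{U(x):x\in A_{\alpha,P}\}.
\]
The requirements at step $\alpha$ are these:
\begin{enumerate}[(1)]
\item $\cl{A_{\alpha,P}}\subs W_\alpha$ for all $P\in\mc V_p$;
\item $x_\alpha\notin W_\beta$ for all $\beta\le\alpha$;
\item $x_\alpha\notin G_{\alpha,P}^*$ for all $P\in\mc V_p$.
\end{enumerate}
By (1) and (2) the chosen points will be distinct.

\smallskip
\noindent{\bf Claim.} {\em If $\alpha\le\kappa^+$ and the requirements are met at all steps $\beta<\alpha$ then each $A_{\alpha,P}$ is $\kappa$-fluffy.}
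\smallskip

For $x_\beta\in A_{\alpha,P}$ put $O_\beta=U(x_\beta)\setm\cl{G_{\beta,P}}$. By (3) and Lemma \ref{lm:star} we have $x_\beta\in O_\beta^*$. If also $x_\gamma\in A_{\alpha,P}$ and $\beta<\gamma$ then $O_\beta\subs U(x_\beta)\subs G_{\gamma,P}$, so $O_\beta\cap O_\gamma=\emptyset$. This proves the Claim.

Now assume that we have arrived at step $\alpha<\kappa^+$. By the Claim and (c), each $\cl{A_{\alpha,P}}$ is a Lindel\"of subset of $F$. So it is covered by countably many sets $U(x)$ with $x\in F$. Let $W_\alpha$ be the union of these countable covers for all $P\in\mc V_p$. Then (1) holds, $p\notin W_\alpha$, and $W_\alpha\in M$ because it is a union of at most $\kappa$ elements of $M$. For the same reason each $G_{\alpha,P}$ is in $M$, and then so is
\[
E=\bigcup_{\beta\le\alpha}W_\beta\ \cup\bigcup_{P\in\mc V_p}G_{\alpha,P}^*.
\]
The set $P\cap G_{\alpha,P}$ is thin, being the union of the at most $\kappa$ thin sets $P\cap U(x)$, $x\in A_{\alpha,P}$. Hence $p\notin G_{\alpha,P}^*$ for every $P$, and so $p\in X^*\setm E$. By elementarity there is a point $x_\alpha\in (X^*\setm E)\cap M$. It satisfies (2) and (3), and the recursion is complete.

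As $|\mc V_p|\le\kappa$, there is $P\in\mc V_p$ for which $A=A_{\kappa^+,P}$ has size $\kappa^+$. By the Claim and (c), $\cl A$ is Lindel\"of, so $A$ has a complete accumulation point $z\in\cl A\subs X^*$. By (a) there is $\alpha<\kappa^+$ such that $z\in\cl{A_{\alpha,P}}$. Then $W_\alpha$ is a neighborhood of $z$ by (1), while $|W_\alpha\cap A|\le\kappa$ by (2). This contradiction proves the lemma.
\end{proof}

\begin{lemma}\label{lm:thin}
If $c(X)\le 2^\kappa$ then $X\setm X^*$ is the union of at most $2^\kappa$ thin open sets.
\end{lemma}

\begin{proof}
Let $\mc C$ be a maximal cellular family of thin sets. For $\mc D\in[\mc C]^{\le\kappa}$ the set $O(\mc D)=\inte\cl{\bigcup\mc D}$ is thin, because $\bigcup\mc D$ is thin and dense in it. There are at most $(2^\kappa)^\kappa=2^\kappa$ such sets, and all of them miss $X^*$.

Any $x\in X\setm X^*$ has a thin open neighborhood $V$. The family $\mc D$ of those members of $\mc C$ that meet $V$ has size at most $\kappa$. The thin set $V\setm\cl{\bigcup\mc D}$ meets no member of $\mc C$, so it is empty by maximality. Thus $x\in V\subs O(\mc D)$.
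\end{proof}

\begin{theorem}\label{tm:dec}
Let $X$ be a \cC\ $T_2$ space with $\psi_c(X)\le\kappa$. Then $X^*$ is a closed, $\kappa$-bounded $T_3$ subspace with $\chi(X^*)\le\kappa$ and $|X^*|\le2^\kappa$, while $X\setm X^*$ is the union of at most $2^\kappa$ open sets of cellularity at most $\kappa$.
\end{theorem}

\begin{proof}
Theorem \ref{tm:t2t3} gives the topological properties of $X^*$, and with them condition (a) of Lemma \ref{lm:thick}. Conditions (b) and (c) hold by Lemmas \ref{lm:basic}(iii) and \ref{lm:fluffy}(i). So $|X^*|\le2^\kappa$.

Every compact $K\subs X$ satisfies $\chi(K)=\psi(K)\le\kappa$, hence $|K|\le2^\kappa$ by Arhangel'ski\u\i's inequality. Since $X$ is \cC, this implies $c(X)\le2^\kappa$, and Lemma \ref{lm:thin} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Put $\kappa=\psi_c(X)$. The functions $\pi\chi$, $\psi_c$ and $H\psi$ do not increase when we pass to an open subspace. So, by \eqref{eq:SH} and $\kappa\le H\psi(X)$, every thin open set $U$ satisfies both $|U|\le\pi\chi(X)^\kappa$ and $|U|\le 2^{H\psi(X)}$. Both bounds are at least $2^\kappa$, hence by Theorem \ref{tm:dec} they are bounds for $|X|$ as well.
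\end{proof}

For the bound in terms of the character, compactness can be relaxed. The case $\chi(X)=\omega$ of the next result is \cite[Corollary 4.4]{FM}.

\begin{theorem}\label{tm:scl}
Every strongly cellular-Lindel\"of $T_2$ space $X$ satisfies $|X|\le2^{\chi(X)}$.
\end{theorem}

\begin{proof}
Put $\kappa=\chi(X)$ and let each $\mc V_x$ be a neighborhood base at $x$. Conditions (a) and (b) of Lemma \ref{lm:thick} are then obvious, and (c) is Lemma \ref{lm:fluffy}(ii). Hence $|X^*|\le2^\kappa$. Lindel\"of subspaces of $X$ have size at most $2^\kappa$, so $c(X)\le2^\kappa$. Thin open sets have size at most $2^\kappa$ by \eqref{eq:SH}. Thus Lemma \ref{lm:thin} gives $|X\setm X^*|\le2^\kappa$.
\end{proof}

\section{When \cC\ spaces are large}

Theorem \ref{tm:dec} shows that any failure of $|X|\le2^{\psi_c(X)}$ must already occur in an open set of small cellularity. Accordingly, all our examples are ccc. We identify the Cantor cube $2^T$ with the power set $\mc P(T)$. Its dense subspaces are zero-dimensional, $T_2$ and ccc.

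\begin{theorem}\label{tm:ex}
Let $\mu\le\lambda$ be infinite cardinals with $\lambda>\omega$. There is a zero-dimensional, ccc, \cC\ $T_2$ space $X$ such that
\[
|X|=\lambda^\mu,\qquad \pi\chi(X)=\lambda,\qquad \psi_c(X)=\mu\cdot\omega_1,\qquad t(X)\le\mu.
\]
If $\mu=\omega$ then $X$ is Fr\'echet.
\end{theorem}

Taking $\mu=\omega$ and $\lambda>2^{\omega_1}$ we obtain the negative answer to Question 1.2(1) of \cite{BS}. Arbitrarily large ccc Fr\'echet spaces of small pseudocharacter have long been known, by work of Amirdzhanov and of Uspenski\u\i, see \cite{U}. Our construction is in the same spirit. To get enough compact sets, we attach identifying labels to entire subcubes.

\begin{proof}
Let $T$ be the disjoint union of $\omega_1$ and $\omega_1\times\mu\times\lambda$. We say that the elements $\alpha$ and $\langle\alpha,\xi,\eta\rangle$ of $T$ have {\em level} $\alpha$. As $|T|=\lambda$, we may fix a bijection $e:\lambda\to T$. For $\alpha<\omega_1$ and $f:\mu\to\lambda$ put
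\begin{align*}
L(\alpha,f)&=\{\alpha\}\cup\{\langle\alpha,\xi,f(\xi)\rangle:\xi<\mu\},\\
S(\alpha,f)&=\{t\in e[\ran f]:\text{the level of $t$ is less than $\alpha$}\},\\
K(\alpha,f)&=\{L(\alpha,f)\cup s: s\subs S(\alpha,f)\}.
\end{align*}
Then $K(\alpha,f)$ is a compact subset of $\mc P(T)$, homeomorphic to $2^{S(\alpha,f)}$. Let $X\subs\mc P(T)$ be the union of all the sets $K(\alpha,f)$.

If $x\in K(\alpha,f)$ then $\alpha=\max(x\cap\omega_1)$, and the elements of $x$ of level $\alpha$ form the set $L(\alpha,f)$. So $x$ determines both $\alpha$ and $f$. Thus $X$ is a disjoint union of $\lambda^\mu$ non-empty sets of size at most $2^\mu$, and $|X|=\lambda^\mu$.

Every countable $J\subs T$ is included in some $S(\alpha,f)$, and then $K(\alpha,f)$ projects onto $\mc P(J)$. Countably many basic open sets involve only countably many coordinates, so we have:
\begin{equation}\label{eq:meet}
\begin{gathered}
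\text{given countably many non-empty open subsets of $\mc P(T)$,}\\
\text{some $K(\alpha,f)$ meets all of them.}
\end{gathered}
\end{equation}
In particular $X$ is dense in $\mc P(T)$, hence ccc. By \eqref{eq:meet} again, $X$ is \cC.

Clearly $\pi\chi(X)\le w(X)\le\lambda$. Any family of fewer than $\lambda$ non-empty basic open sets leaves some coordinate $t$ unused. By density, the trace on $X$ of each of its members contains both a point containing $t$ and a point omitting $t$. So such a family does not yield a local $\pi$-base at any point of $X$, and $\pi\chi(X)=\lambda$.

To compute the pseudocharacter, let $x\in K(\alpha,f)$ and put
\[
J=\omega_1\cup L(\alpha,f)\cup S(\alpha,f).
\]
Suppose that $y\in K(\beta,g)$ and $y\cap J=x\cap J$. From $y\cap\omega_1=x\cap\omega_1$ we get $\beta=\alpha$. Then $L(\alpha,f)\subs y$ implies $L(\alpha,f)\subs L(\alpha,g)$, so $g=f$. Thus both $x$ and $y$ are subsets of $J$, and $y=x$. This shows that $\psi_c(X)=\psi(X)\le\mu\cdot\omega_1$. Conversely, some $K(1,f)$ is homeomorphic to $2^\mu$, so $\psi(X)\ge\mu$. Also, no point of $X$ is a $G_\delta$, because $X$ projects onto every countable face of the cube.

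Finally, let $x\in X$ lie in the closure of $A\subs X$. All elements of $X$ are sets of size $\mu$. So, closing off in $\omega$ steps, we find $J\in[T]^{\mu}$ such that $x\subs J$ and for every finite $s\subs J$ there is $a\in A\cap\mc P(J)$ with $a\cap s=x\cap s$. Then $x$ is in the closure of $A\cap\mc P(J)$ in the subcube $\mc P(J)$, which has weight $\mu$. Hence $t(X)\le\mu$, and $X$ is Fr\'echet if $\mu=\omega$.
\end{proof}

\begin{corollary}\label{co:exact}
Let $\kappa$ and $\lambda$ be any infinite cardinals. The largest cardinality of a \cC\ $T_2$ space $X$ with $\psi_c(X)\le\kappa$ and $\pi\chi(X)\le\lambda$ is $\mathfrak c$ if $\kappa=\omega$, and $\lambda^\kappa$ if $\kappa>\omega$. It is always attained by a zero-dimensional space.
\end{corollary}

\begin{proof}
For $\kappa=\omega$ the upper bound is the result of \cite{JSS} quoted in the introduction, and the Cantor set attains it. For $\kappa>\omega$ the upper bound comes from Theorem \ref{tm:main}. If $\omega<\kappa\le\lambda$, it is attained by the space of Theorem \ref{tm:ex} with $\mu=\kappa$. If $\lambda<\kappa$ then $\lambda^\kappa=2^\kappa$, and we take the Alexandroff duplicate of the cube $2^\kappa$. This is a compact zero-dimensional space of character $\kappa$. Its $\pi$-character is countable, because each point of the cube is the limit of a non-trivial sequence, and the isolated copies of the terms of that sequence form a local $\pi$-base.
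\end{proof}

Next we show that the closed pseudocharacter cannot be replaced by the pseudocharacter in the theorem of \cite{JSS}, even if only a bound on the cardinality is sought.

\begin{theorem}\label{tm:psi}
There are arbitrarily large Fr\'echet, ccc, \cC\ $T_2$ spaces of countable pseudocharacter.
\end{theorem}

\begin{proof}
Let $\langle X,\tau\rangle$ be the space constructed for Theorem \ref{tm:ex} with $\mu=\omega$. For $x\in K(\alpha,f)$ put
\[
Z_x=\{y\in X: y\cap(L(\alpha,f)\cup S(\alpha,f))=x\},\qquad N_x=Z_x\setm\{x\}.
\]
The set $L(\alpha,f)\cup S(\alpha,f)$ is countably infinite, so $Z_x$ is a closed nowhere dense $G_\delta$ in $\tau$. Let $\varrho$ be the $T_2$ topology generated by $\tau\cup\{X\setm N_x:x\in X\}$. Then $\{x\}=Z_x\setm N_x$ is a $G_\delta$ in $\varrho$ for each $x$.

If $z\ne x$ and $x\notin N_z$ then $x$ lies outside the $\tau$-closed set $Z_z$. Hence the sets $U\setm N_x$ with $x\in U\in\tau$ form a $\varrho$-neighborhood base at $x$. So, if $x$ is in the $\varrho$-closure of $A$, it is in the $\tau$-closure of $A\setm N_x$. Some sequence from $A\setm N_x$ then converges to $x$ in $\tau$, and therefore also in $\varrho$. Thus $\varrho$ is Fr\'echet.

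The set $N_x\cap K(\beta,g)$ is empty if $x\in K(\beta,g)$, and equals $Z_x\cap K(\beta,g)$ otherwise. In both cases it is $\tau$-closed, so $\varrho$ and $\tau$ agree on each $K(\beta,g)$, and these sets remain compact. Every non-empty $\varrho$-open set includes a non-empty $\tau$-open set of the form $U\setm Z_x$. Therefore $\varrho$ is ccc, and it is \cC\ by \eqref{eq:meet}.
\end{proof}

The space $\langle X,\varrho\rangle$ has closed pseudocharacter at most $\omega_1$, since $\varrho$ is finer than $\tau$. If $\lambda>2^{\omega_1}$ then it is not $T_3$, by \cite{JSS}, and its character exceeds $\omega_1$, by Theorem \ref{tm:main}. Nor is it countably compact: for any fixed $f$, the points $L(n,f)$, $n<\omega$, converge in $\mc P(T)$ to $\emptyset\notin X$. So Theorem \ref{tm:t2t3} indeed cannot be extended from $X^*$ to $X$.

Since the spaces covered by the theorem of \cite{JSS} are countably compact, one may ask whether adding this property rescues the inequality of Question 1.2(1). Even $\omega$-boundedness does not. Note that every ccc $\omega$-bounded space is \cC.

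\begin{theorem}\label{tm:bdd}
There are arbitrarily large zero-dimensional, ccc, $\omega$-bounded $T_2$ spaces $X$ with $t(X)\cdot\psi_c(X)\le\omega_1$.
\end{theorem}

\begin{proof}
Given an infinite cardinal $\lambda$, let $Y=\lambda+1$ with the order topology. Let $\mc C$ be the family of those countable closed sets $C\subs Y$ that contain $0$ and contain no ordinal of uncountable cofinality. The closure of a countable union of members of $\mc C$ is again in $\mc C$. For $C\in\mc C$ define the equivalence relation
\[
R_C=\{\langle\gamma,\delta\rangle\in Y^2:\max(C\cap[0,\gamma])=\max(C\cap[0,\delta])\}.
\]
Its classes are intervals, and $C$ is the set of their minima. If $R$ is an equivalence relation on $Y$, call a subset of $Y^2$ {\em $R$-saturated} if it is a union of products of two $R$-classes.

We view the points of the cube $2^{\omega_1\times Y^2}$ as sequences $x=\langle x_\xi:\xi<\omega_1\rangle$ of subsets of $Y^2$. Let $X$ consist of those $x$ for which there is a (necessarily unique) $C=C(x)\in\mc C$ such that every $x_\xi$ is $R_C$-saturated and $x_\xi=R_C$ for all large enough $\xi$. Clearly $|X|\ge|\mc C|\ge\lambda$.

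If $s\subs Y$ is finite and $C=\{0\}\cup\{\gamma+1:\gamma\in s\cap\lambda\}$ then the elements of $s$ are pairwise $R_C$-inequivalent. So any finitely many coordinates from $\omega_1\times s^2$ can be given arbitrary values by a point $x\in X$ with $C(x)=C$. Thus $X$ is dense in the cube, and hence ccc.

\smallskip
\noindent{\bf Claim 1.} {\em $X$ is $\omega$-bounded.}
\smallskip

Given a countable $A\subs X$, choose $D\in\mc C$ and $\eta<\omega_1$ such that $C(x)\subs D$ and $x_\xi=R_{C(x)}$ whenever $x\in A$ and $\xi\ge\eta$. Let $K$ be the set of all points $x$ of the cube with the following properties: $x_\eta$ is an equivalence relation on $Y$ with convex classes, $R_D\subs x_\eta$, every $x_\xi$ is $x_\eta$-saturated, and $x_\xi=x_\eta$ for $\xi\ge\eta$. Any failure of these properties is witnessed by finitely many coordinates, so $K$ is compact. Also $A\subs K$, so it remains to check that $K\subs X$.

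For $x\in K$ let $C$ be the set of minima of the $x_\eta$-classes. Then $0\in C$, and $C\subs D$ because $R_D\subs x_\eta$. If $\gamma\notin C$ and $\gamma'$ is the minimum of its class then the neighborhood $(\gamma',\gamma]$ of $\gamma$ misses $C$. So $C$ is closed. Hence $C\in\mc C$ and $x_\eta=R_C$, which shows that $x\in X$.

\smallskip
\noindent{\bf Claim 2.} {\em $\psi_c(X)=\psi(X)\le\omega_1$.}
\smallskip

Let $x\in X$ and $C=C(x)$. Each $R_C$-class either contains $\lambda$ or is of the form $[\gamma,\delta)$ with $\delta\in C$, so it has a countable cofinal subset. Choose a countable $Q$ with $C\subs Q\subs Y$ that is cofinal in every class, and suppose that $y\in X$ agrees with $x$ on the coordinates in $\omega_1\times Q^2$. Looking at a large $\xi$, we see that $R_{C(y)}$ and $R_C$ agree on $Q^2$. Each $R_C$-class is the convex hull of its trace on $Q$, so it is included in one $R_{C(y)}$-class. Distinct $R_C$-classes are included in distinct $R_{C(y)}$-classes, since their minima are in $Q$. Thus $R_{C(y)}=R_C$. An $R_C$-saturated set is determined by its trace on $C^2$, so $y=x$.

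\smallskip
\noindent{\bf Claim 3.} {\em $t(X)\le\omega_1$.}
\smallskip

Let $x\in X$ lie in the closure of $A\subs X$. Take an elementary submodel $N$ of a large $H(\theta)$ with $|N|=\omega_1\subs N$ and $\lambda,X,A,x\in N$. For $\gamma\in Y$ put $\widehat\gamma=\min(N\cap[\gamma,\lambda])$. If $\gamma<\widehat\gamma$ then $N\cap\widehat\gamma$ is not cofinal in $\widehat\gamma$, so $\widehat\gamma$ has uncountable cofinality. Every $C\in\mc C\cap N$ is a subset of $N$, and therefore misses $(\gamma,\widehat\gamma]$. That is, $\gamma$ and $\widehat\gamma$ are $R_C$-equivalent. Consequently each $y\in X\cap N$ takes the same value at a coordinate $t=\langle\xi,\gamma,\delta\rangle$ as at $\widehat t=\langle\xi,\widehat\gamma,\widehat\delta\rangle\in N$.

Now let $s$ be any finite set of coordinates. By elementarity some $y\in A\cap N$ agrees with $x$ on $\{\widehat t:t\in s\}$, and hence on $s$. So $x\in\cl{A\cap N}$, which proves the claim and the theorem.
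\end{proof}

The pseudocharacter in Theorem \ref{tm:bdd} cannot be lowered to $\omega$, by \cite{JSS}. Our last result shows that the tightness cannot be lowered either, in contrast to Theorem \ref{tm:ex}.

\begin{theorem}\label{tm:tight}
If $X$ is an $\omega$-bounded Tychonov space of countable tightness and $\psi(X)\le\kappa$ then $\chi(X)\le2^{2^\kappa}$. If $X$ is also \cC\ then $|X|\le2^{2^\kappa}$.
\end{theorem}

\begin{proof}
Fix $x\in X$ and a continuous $g:X\to[0,1]^\kappa$ with $g^{-1}(g(x))=\{x\}$. If $F\subs X$ is closed and $x\notin F$ then $\widetilde F=g^{-1}[g[F]]$ includes $F$ and does not contain $x$. We check that $\widetilde F$ is closed. Any point $y$ of its closure lies in $\cl A$ for some countable $A\subs\widetilde F$. Choose a countable $B\subs F$ with $g[B]=g[A]$. As $\cl B$ is compact,
\[
g(y)\in\cl{g[B]}=g[\cl B]\subs g[F],
\]
so $y\in\widetilde F$. Hence the sets $X\setm\widetilde F$ form a neighborhood base at $x$. Each of them is determined by a subset of $[0,1]^\kappa$, so there are at most $2^{2^\kappa}$ of them. The second assertion now follows from Theorem \ref{tm:main}, because $(2^{2^\kappa})^\kappa=2^{2^\kappa}$.
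\end{proof}

We do not know whether the bound on $|X|$ in Theorem \ref{tm:tight} can be lowered to $2^\kappa$.

\end{document}
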